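\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Uniqueness for BSDEs through $g$-Convex Functions:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \textbf{Abstract.} A generator $g$ defines a $g$-expectation when the one-dimensional BSDE that it drives has a unique solution. We give conditions on $g$ that are both necessary and sufficient for this. For a smooth quadratic generator $g(t,y,z)$ and bounded terminal values, the condition is the absence of conjugate points for an ordinary differential equation, obtained by linearizing the $g$-convexity operator of Jia and Peng. For an arbitrary continuous generator $g(z)$ it is the divergence of an integral of Osgood type. A second integral test settles the case of square integrable terminal values and linear growth. In particular, bounded solutions need not be unique for $g=\sin |z|^{4}$, nor for $g=yz_1^2$ with two Brownian motions.}

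\section{Introduction}

A bounded martingale is determined by its terminal value. Any nonlinear theory of conditional expectations has to start from the same property. In Peng's theory \cite{P1997}, martingales are replaced by real valued solutions of the backward stochastic differential equation (BSDE)
\begin{equation}
Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s ,  \label{bsde}
\end{equation}
and the $g$-expectation of $\xi$ is $\mathbb{E}^g_{t,T}[\xi]=Y_t$. For a Lipschitz generator $g$ this definition rests on the theorem of Pardoux and Peng \cite{PP}. Existence of a solution needs much less. Continuity of $g$ is enough, together with linear growth if $\xi\in L^2$ (Lepeltier and San Mart\'{\i}n \cite{LS}), or with quadratic growth in $z$ if $\xi$ is bounded (Kobylanski \cite{K}).

The problem of which generators define a $g$-expectation is therefore one of uniqueness, and many sufficient conditions have been found. Kobylanski \cite{K} assumed, in essence, that $|\partial_z g|\le C(1+|z|)$ and that $\partial_y g\le C_\eps+\eps|z|^2$ for every $\eps>0$. Bahlali \cite{B} let the Lipschitz constant on the ball of radius $R$ grow like $\sqrt{\log R}$. Briand and Hu \cite{BH} used convexity in $z$. Jia \cite{J2008,J2010} showed that uniform continuity in $z$ suffices, and built the corresponding $g$-expectation. See \cite{F,FHT} for later refinements. On the negative side, uniqueness can fail as it does for ordinary differential equations when $g$ is irregular in $y$ (see \cite{JP2007}). Delbaen, Hu and Bao \cite{DHB} showed that it also fails for convex superquadratic generators. Outside the convex case, we know of no earlier condition that is necessary and sufficient.

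We approach the problem through Jensen's inequality. Jia and Peng \cite{JP} proved, for Lipschitz $g$ and $h\in C^2$, that $h(\mathbb{E}^g_{t,T}[\xi])\le \mathbb{E}^g_{t,T}[h(\xi)]$ always holds if and only if
\begin{equation}
\mathcal{L}_g^{t,y,z}h:=\tfrac12 h''(y)|z|^2+g(t,h(y),h'(y)z)-h'(y)g(t,y,z)\ge 0 .  \label{JP}
\end{equation}
They call such an $h$ $g$-convex. Now let the graph of $h$ form a cap over the diagonal: $h(a)=a$, $h(b)=b$, and $h(y)>y$ in between. Suppose that at each $y$ the inequality (\ref{JP}) holds for \emph{some} $z$. If a solution $Y$ that uses these values of $z$ ends at $a$ or $b$, then Jensen's inequality would give $h(Y_0)\le Y_0$, which is false. So caps are obstacles to uniqueness. On the other hand, $g$-concave functions close to the identity can be used to prove uniqueness. We show that one of the two always exists, in a suitable sense, for two large classes of generators. This gives the first two of the following results.

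\begin{itemize}
\item[(A)] Let $g(t,y,z)$ be smooth and of quadratic growth. Bounded solutions are unique if and only if, for each $t$, no solution of
\[
w''+\limsup_{|z|\to\infty}\frac{2}{|z|^2}\big[w\,\partial_y g+w'\,(z\cdot\partial_z g-g)\big](t,y,z)=0
\]
is positive between two zeros.

\item[(B)] Let $g(z)$ be any continuous function. Bounded solutions are unique if and only if
\[
\int_{1-\delta}^{1+\delta}\frac{d\lambda}{\kappa_\eps(\lambda)}=\infty\qquad\text{for all }\eps>0,\ 0<\delta<1 .
\]
Here $\kappa_\eps(\lambda)$ is the least value of $-h''$ that makes a function of slope $\lambda$ $g$-concave up to $\eps$. If $g(z)=o(|z|^2)$, one may use $\sup_{z\ne0}2|z|^{-2}(g(\lambda z)-\lambda g(z)-\eps)^+$ in its place.

\item[(C)] Let $g(z)$ be continuous and of linear growth. Square integrable solutions are unique if and only if
\[
\int_1^\infty r_\eps(R)^2\,\frac{dR}{R}=\infty\qquad\text{for all }\eps>0 .
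\]
Here $r_\eps(R)$ is the largest distance, at most $1$, over which $g$ varies by no more than $\eps$ in the ball of radius $R$.
\end{itemize}

In each case uniqueness implies existence and the comparison theorem. Within these classes, the conditions of Kobylanski, Bahlali, Briand--Hu and Jia are special cases. The tests in (B) and (C) remain sufficient for random generators that depend on $(t,y)$. We prove necessity only for the deterministic classes just listed.

Section \ref{sec2} fixes the notation and collects two tools. Sections \ref{sec3}, \ref{sec4} and \ref{sec5} prove (A), (B) and (C). In Section \ref{sec6} we recover the earlier conditions and work out examples.

\section{Some Facts about BSDEs}\label{sec2}

Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\mathcal F,P)$, let $(\mathcal F_t)$ be its augmented filtration, and fix $T>0$. A \emph{generator} is a function $g:\Omega\times[0,T]\times\R\times\R^d\to\R$ that is progressively measurable, and continuous in $(y,z)$.

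\begin{definition}
Let $Y$ be continuous and adapted, let $Z$ be progressively measurable, and let $\int_0^T(|Z_t|^2+|g(t,Y_t,Z_t)|)\,dt<\infty$ a.s. The pair $(Y,Z)$ is a subsolution, a supersolution or a solution if the process
\[
Y_t+\int_0^t g(s,Y_s,Z_s)\,ds-\int_0^t Z_s\,dW_s
\]
is nondecreasing, nonincreasing or constant, respectively. The pair is bounded if $Y$ is bounded, and square integrable if $E[\sup_t|Y_t|^2+\int_0^T|Z_t|^2dt]<\infty$.

Comparison holds in one of these two classes if $\bar Y_T\le Y_T$ implies $\bar Y\le Y$, for every subsolution $(\bar Y,\bar Z)$ and every supersolution $(Y,Z)$ in the class. We call $g$ well posed in $L^\infty$ (resp. in $L^2$) if comparison holds in the bounded (resp. square integrable) class, and (\ref{bsde}) has a solution in that class for every $\xi\in L^\infty(\mathcal F_T)$ (resp. $L^2(\mathcal F_T)$).
\end{definition}

Comparison implies uniqueness, so a well posed generator defines a monotone and time consistent $g$-expectation. If $(Y,Z)$ is a solution and $h\in C^2$, It\^o's formula reads
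\begin{equation}
dh(Y_t)=\big[\mathcal L_g^{t,Y_t,Z_t}h-g(t,h(Y_t),h'(Y_t)Z_t)\big]dt+h'(Y_t)Z_t\,dW_t .  \label{ito}
\end{equation}
We use the following existence theorems.

\begin{proposition}[See \cite{K} and \cite{LS}]\label{exist}
(a) Let $|g(t,y,z)|\le C(1+|y|)+c(|y|)|z|^2$, with $c$ continuous and increasing. Then (\ref{bsde}) has a bounded solution for every bounded $\xi$.

(b) Let $|g(t,y,z)|\le C(1+|y|+|z|)$. Then (\ref{bsde}) has a square integrable solution for every $\xi\in L^2(\mathcal F_T)$.
\end{proposition}

\begin{lemma}\label{est}
Let $dX_t=b_t\,dt+V_t\,dW_t$ between stopping times $\sigma\le\tau\le T$.

(a) If $|X|\le M$ and $|b|\le C(1+|V|^2)$, then $E\int_\sigma^\tau|V_t|^2dt$ is bounded by a constant that depends only on $M$, $C$ and $T$.

(b) If $b\ge K|V|^2$ with $K>0$, then $P(\min_{[\sigma,\tau]}X\le X_\sigma-\Delta\,|\,\mathcal F_\sigma)\le e^{-2K\Delta}$ for every $\Delta>0$.
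\end{lemma}

\begin{proof}
In (a), the drift of the bounded process $e^{4CX}$ is at least $4C^2e^{4CX}(|V|^2-1)$. Localize and take expectations. In (b), $e^{-2K(X-X_\sigma)}$ is a positive local supermartingale, and the maximal inequality applies.
\end{proof}

To disprove uniqueness we run two solutions \emph{forward} from different points, and choose their $Z$-components so that they meet before time $T$. The terminal value is an output of this construction. Forward constructions of solutions appear in \cite{JP2007,DHB}, and our point of view is that of a stochastic target problem \cite{ST}. The next lemma lets $Z$ depend on the position of $Y$ without leaving the Brownian filtration.

\begin{lemma}\label{switch}
Let $g$ be deterministic, continuous, and locally Lipschitz in $y$. Let $I$ be a compact interval, covered by relatively open sets $O(u)$, $u\in\mathcal U$, and let a vector $z(u)\in\R^d$ be given for each $u$. Let $\sigma$ be a stopping time and let $Y_\sigma\in I$ be $\mathcal F_\sigma$-measurable. Then there are a progressively measurable process $(u_t)$ with finitely many values and an adapted process $Y$ such that
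\[
dY_t=-g(t,Y_t,z(u_t))\,dt+z(u_t)\,dW_t,\qquad Y_t\in O(u_t),
\]
from $\sigma$ until $Y$ reaches $\partial I$ or $t=T$.
\end{lemma}

\begin{proof}
Take a finite subcover, and $r>0$ such that each set $I\cap[y-r,y+r]$, $y\in I$, lies in one of its members. At time $\sigma$ choose the first member $O(u)$ that contains $I\cap[Y_\sigma-r,Y_\sigma+r]$. Solve the equation with this constant $u$ until $Y$ has moved by $r$, and repeat. The resulting process has bounded coefficients, so it has a limit at the supremum of the switching times. Hence it makes only finitely many moves of size $r$.
\end{proof}

\section{Uniqueness for $C^2$-Generators}\label{sec3}

In this section $g$ is deterministic and of class $C^2$ on $[0,T]\times\R\times\R^d$. We assume that for every $M$
\begin{equation}
\begin{cases}
|g(t,y,0)|\le C(1+|y|),\\
|\partial_t^i\partial_y^j\partial_z^k g(t,y,z)|\le C_M(1+|z|)^{2-k}\quad\text{if }|y|\le M,\ i+j+k\le2 .
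\end{cases}\label{smooth}
\end{equation}
Then $|g(t,y,z)-g(t,y,0)|\le 1+C_M'|z|^2$ for $|y|\le M$, so Proposition \ref{exist}(a) applies. Let $w$ be a $C^2$-function on a compact interval. As $\eta\to0$, Taylor's formula gives, uniformly in $(t,y,z)$,
\begin{equation}
\mathcal L_g^{t,y,z}(\mathrm{id}+\eta w)=\eta\,\Lambda^{t,y,z}w+O(\eta^2)(1+|z|^2),  \label{taylor}
\end{equation}
where
\[
\Lambda^{t,y,z}w:=\tfrac12w''(y)|z|^2+w(y)\,\partial_yg(t,y,z)+w'(y)\,(z\cdot\partial_zg-g)(t,y,z).
\]
Put
\[
f_z(t,y,a,p):=\frac{2}{|z|^2}\big[a\,\partial_yg+p\,(z\cdot\partial_zg-g)\big](t,y,z),\qquad F:=\limsup_{|z|\to\infty}f_z .
\]

\begin{definition}
The generator $g$ has conjugate points at time $t$ if some solution of
\begin{equation}
w''(y)+F(t,y,w(y),w'(y))=0  \label{jacobi}
\end{equation}
vanishes at two points $a<b$ and is positive on $(a,b)$.
\end{definition}

\begin{theorem}\label{thmA}
Under (\ref{smooth}) the following are equivalent.

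(i) For every bounded $\xi$, equation (\ref{bsde}) has at most one bounded solution.

(ii) $g$ is well posed in $L^\infty$.

(iii) For every $M$ and $t_0\in[0,T]$ there are a positive $w\in C^2[-M,M]$ and constants $c,C>0$ such that $\Lambda^{t,y,z}w\le C-c|z|^2$ for $|y|\le M$, $z\in\R^d$ and $t$ near $t_0$.

(iv) $g$ has no conjugate points at any time $t\in[0,T]$.
\end{theorem}

\begin{remark}
The step from (iii) to (ii) is the change of variable of Barles and Murat \cite{BM}, which Kobylanski \cite{K} brought to BSDEs. The theorem says that this method is complete: if no such change of variable exists, uniqueness is false.
\end{remark}

We first record the properties of $F$.

\begin{lemma}\label{lemF}
The functions $f_z$, $|z|\ge1$, are bounded and Lipschitz on compact sets, uniformly in $z$. As $R\to\infty$, $\sup_{|z|\ge R}f_z$ decreases to $F$ locally uniformly. For constants $t$ and $c$, the Cauchy problem for $w''+F(t,y,w,w')=c$ has a unique solution on $\R$, and this solution depends continuously on $c$, locally uniformly in $y$.
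\end{lemma}

\begin{proof}
The first statement follows from (\ref{smooth}), and the second from Dini's theorem. Hence $F$ is locally Lipschitz, and $|F|\le C_M''(|a|+|p|)$ for $|y|\le M$. This gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(iv) $\Rightarrow$ (iii). Take $t=t_0$ in (\ref{jacobi}). By (iv), the solution with $w(-M-1)=0$ and $w'(-M-1)=1$ is positive on $[-M,M]$. For small $c>0$, the solution of $w''+F(t_0,y,w,w')=-4c$ with the same Cauchy data is also positive there. By Lemma \ref{lemF}, this $w$ satisfies $2|z|^{-2}\Lambda^{t,y,z}w\le-2c$ for $|y|\le M$, large $|z|$ and $t$ near $t_0$. For the remaining $z$ the quantity $\Lambda^{t,y,z}w$ is bounded.

(iii) $\Rightarrow$ (ii). Let the subsolution $\bar Y$ and the supersolution $Y$ be bounded by $M$. Divide $[0,T]$ into finitely many intervals on each of which a single $w$ satisfies (iii). By backward induction it is enough to consider one such interval $[t_1,t_2]$, with $\bar Y_{t_2}\le Y_{t_2}$.

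Put $\Phi(y)=\int_0^y dx/w(x)$. Then $(X,\zeta)=(\Phi(Y),Z/w(Y))$ is a supersolution for the generator
\[
\tilde g(t,x,\zeta)=\frac{g(t,y,w(y)\zeta)}{w(y)}+\frac12w'(y)|\zeta|^2,\qquad y=\Phi^{-1}(x).
\]
The pair $(\bar X,\bar\zeta)$ defined in the same way is a subsolution. Differentiating, with $z=w(y)\zeta$, we find
\[
\partial_x\tilde g=\frac{\Lambda^{t,y,z}w}{w(y)}\le C_1-c_1|\zeta|^2,\qquad|\partial_\zeta\tilde g|\le C_1(1+|\zeta|)
\]
for some $c_1,C_1>0$. Let $U=\bar X-X$, which is bounded, and let $V=\bar\zeta-\zeta$. On $\{U>0\}$, Young's inequality gives
\begin{align*}
\tilde g(t,\bar X,\bar\zeta)-\tilde g(t,X,\zeta)&\le(C_1-c_1|\zeta|^2)U+C_1(1+|\zeta|+|V|)|V|\\
&\le C_2U+C_2|V|^2/U .
\end{align*}
With $p=2C_2+3$, It\^o's formula shows that $e^{pC_2t}(U_t^+)^p$ is a local submartingale. It is bounded and vanishes at $t_2$, so $U\le0$.

(ii) $\Rightarrow$ (i) is clear.

(i) $\Rightarrow$ (iv). Suppose that $g$ has conjugate points $a<b$ at time $t_0$, with solution $w$. Since zero is the only solution with zero Cauchy data, $w'(a)>0$ and $w'(b)<0$. So $w$ takes negative values to the right of $b$. For small $c>0$ the same is true of the solution $v$ of
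\[
v''+F(t_0,y,v,v')=8c,\qquad v(a)=0,\quad v'(a)=w'(a).
\]
Let $b'$ be the first zero of $v$ after $a$, and let $I=[a,b']$.

For each $y\in I$ there are arbitrarily large $z$ with $\Lambda^{t_0,y,z}v\ge3c|z|^2$. By Lemma \ref{lemF}, these pairs $(y,z)$, with $|z|\ge1$, satisfy $\Lambda^{t,y,z}v\ge2c|z|^2$ for all $t$ in a fixed interval $[t_1,t_2]\subset[0,T]$, $t_1<t_2$. By (\ref{taylor}) we can fix $\eta>0$ so small that $h=\mathrm{id}+\eta v$ has the following property. For every $R$, the relatively open sets
\[
O(z)=\Big\{y\in I:\min_{t_1\le t\le t_2}\mathcal L_g^{t,y,z}h>0\Big\},\qquad|z|\ge R,
\]
cover $I$. Moreover $h(y)=y$ on $\partial I$, and $h(y)>y$ in the interior of $I$.

Start $Y$ at time $t_1$ from an interior point $y_0$. Let $s_j=t_2-2^{-j}(t_2-t_1)$ for $j\ge0$. On $[s_j,s_{j+1}]$ apply Lemma \ref{switch} with $R^2=2^j$, and stop when $Y$ reaches $\partial I$. If this did not happen before $t_2$, we would have $\int_{t_1}^{t_2}|Z|^2dt=\infty$. By Lemma \ref{est}(a) this has probability zero. So $Y$ reaches $\partial I$ at a time $\tau<t_2$, and $Z$ is pathwise bounded on $[t_1,\tau]$.

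Put $\bar Z=h'(Y)Z$ and solve
\[
d\bar Y_t=-g(t,\bar Y_t,\bar Z_t)\,dt+\bar Z_t\,dW_t,\qquad\bar Y_{t_1}=h(y_0)>y_0,
\]
until time $\tau$ or until $\bar Y$ meets $Y$. By (\ref{ito}), $h(Y)-\bar Y$ is absolutely continuous and starts at zero. As long as $\bar Y$ stays in a fixed compact set, its derivative satisfies
\[
\mathcal L_g^{t,Y,Z}h+g(t,\bar Y,\bar Z)-g(t,h(Y),\bar Z)\ge-C(1+|\bar Z|^2)\,|h(Y)-\bar Y| .
\]
By Gronwall's lemma, $Y\le\bar Y\le h(Y)$ up to the meeting time. Since $h(Y_\tau)=Y_\tau$, the two processes meet no later than $\tau$.

After the meeting time, and before $t_1$, set $Z=\bar Z=0$ and extend both processes by the equation $\dot y=-g(t,y,0)$. They remain bounded by (\ref{smooth}). We obtain two bounded solutions with the same terminal value and $\bar Y_{t_1}\ne Y_{t_1}$.
\end{proof}

\begin{example}
Let $g=\alpha(y)z_1^2$ with $\alpha\in C^2(\R)$.

If $d=1$, equation (\ref{jacobi}) is $w''+2(\alpha w)'=0$. It has the positive solution $\exp(-2\int\alpha)$. By Sturm's separation theorem there are no conjugate points, so $g$ is well posed in $L^\infty$ for every $\alpha$.

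If $d\ge2$, the equation is $w''+2((\alpha w)')^+=0$, and $g$ is well posed in $L^\infty$ if and only if $\alpha$ is nonincreasing. Indeed, suppose that $\alpha'(y_0)>0$. The solution with $w(y_0)=1$ and $w'(y_0)=0$ is concave and has $w''(y_0)<0$, so it has a zero on each side of $y_0$. If instead $\alpha'\le0$, then $w''\ge-2|\alpha||w'|$ as long as $w\ge0$. A solution that leaves a zero with positive slope then keeps a positive slope.

Thus, with two Brownian motions, the polynomial generator $yz_1^2$ admits two bounded solutions with the same terminal value.
\end{example}

\section{Uniqueness for Continuous Generators}\label{sec4}

We now drop all smoothness and growth assumptions in $z$. To cover random generators as well, consider a family $\G$ of continuous functions $\gamma:\R^d\to\R$ with $\sup_{\gamma\in\G}|\gamma(0)|<\infty$. For a generator $g=g(z)$ we always take $\G=\{g\}$. For $\lambda>0$ and $q,K\ge0$ put
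\[
\Gamma(\lambda,q,K)=\sup_{\gamma\in\G}\ \sup_{z,\bar z\in\R^d}\Big\{\gamma(\bar z)-\lambda\gamma(z)-\frac q2|z|^2-K|\bar z-\lambda z|^2\Big\},
\]
and
\[
\kappa_\eps(\lambda)=\inf\{q>0:\ \Gamma(\lambda,q,K)<\eps\text{ for some }K\}\in[0,\infty].
\]
With the conventions $1/0=\infty$ and $1/\infty=0$, our test is
\begin{equation}
\int_{1-\delta}^{1+\delta}\frac{d\lambda}{\kappa_\eps(\lambda)}=\infty\qquad\text{for all }\eps>0,\ 0<\delta<1 .  \label{test}
\end{equation}

\begin{definition}
A function $h\in C^2[-M,M]$ with $h'>0$ is $\G$-concave up to $\eps$ if there is $K>0$ such that, for all $|y|\le M$, $\gamma\in\G$ and $z,\bar z\in\R^d$,
\begin{equation}
\tfrac12h''(y)|z|^2+\gamma(\bar z)-h'(y)\gamma(z)\le\eps+K|\bar z-h'(y)z|^2 .  \label{conc}
\end{equation}
\end{definition}

For $\G=\{g\}$ and $\bar z=h'(y)z$ this says that $\mathcal L_g^{t,y,z}h\le\eps$. The last term in (\ref{conc}) makes that inequality stable when $\bar z$ differs from $h'(y)z$.

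\begin{theorem}\label{thmB}
Let $g:\R^d\to\R$ be continuous. The following are equivalent.

(i) For every bounded $\xi$, equation (\ref{bsde}) has at most one bounded solution.

(ii) $g$ is well posed in $L^\infty$.

(iii) For all $M,\eps>0$ there is a function $h$ on $[-M,M]$ that is $\G$-concave up to $\eps$ and satisfies $|h(y)-y|\le\eps$.

(iv) The test (\ref{test}) holds.
\end{theorem}

The sufficiency of the test holds much more generally. For an arbitrary generator let $\G_M=\{g(\omega,t,y,\cdot):\omega\in\Omega,\ t\in[0,T],\ |y|\le M\}$. Suppose that for every $M$ the function $g(t,y,0)$ is bounded for $|y|\le M$, and that
\begin{equation}
g(t,\bar y,z)-g(t,y,z)\le\rho_M(\bar y-y)\qquad\text{for }-M\le y<\bar y\le M .  \label{osgood}
\end{equation}
Here $\rho_M$ is continuous, nondecreasing, positive on $(0,\infty)$, and $\int_{0}^1da/\rho_M(a)=\infty$.

\begin{theorem}\label{thmB2}
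Under these assumptions, suppose that every $\G_M$ satisfies (\ref{test}). Then comparison holds in the bounded class.
\end{theorem}

The proofs use four lemmas. The first shows in particular that $\kappa_\eps$ is measurable.

\begin{lemma}\label{lemG}
Suppose that $\Gamma$ is finite at some point. Then $|\gamma(z)|\le C(1+|z|^2)$ on $\G$ for some $C$. Moreover, with $s=|\lambda-\lambda'|$,
\begin{equation}
\Gamma(\lambda',\,q+2Cs+4Ks^2,\,2K)\le\Gamma(\lambda,q,K)+Cs .  \label{shift}
\end{equation}
Consequently, if $\kappa_\eps(\lambda)<q$, there is $K$ such that $\Gamma(\lambda',q,K)<\eps$ for all $\lambda'$ near $\lambda$. In particular $\kappa_\eps$ is upper semicontinuous.
\end{lemma}

\begin{proof}
Taking $z=0$ in the definition of $\Gamma$ bounds $\gamma$ from above, and taking $\bar z=0$ bounds it from below. Inequality (\ref{shift}) follows from
\[
s|\gamma(z)|\le Cs(1+|z|^2),\qquad|\bar z-\lambda z|^2\le2|\bar z-\lambda'z|^2+2s^2|z|^2 .
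\]
For the last statements, apply (\ref{shift}) with a value strictly between $\kappa_\eps(\lambda)$ and $q$, and note that $\Gamma$ is nonincreasing in $q$ and in $K$.
\end{proof}

\begin{lemma}\label{lemh}
If $\G$ satisfies (\ref{test}), then it has property (iii) of Theorem \ref{thmB}.
\end{lemma}

\begin{proof}
By (\ref{test}), $\Gamma$ is finite somewhere. Let $C$ be as in Lemma \ref{lemG}. Given $M$ and $\eps$, choose $\delta\in(0,1)$ with $2C\delta\le\eps$ and $M\delta\le\eps$, and let $J=[1-\delta,1+\delta]$. The function $\kappa_\eps$ is finite at some point of $J$. By (\ref{shift}), $\kappa_{2\eps}$ is then bounded on $J$.

Being upper semicontinuous, $\kappa_{2\eps}$ is the decreasing limit on $J$ of Lipschitz functions that are strictly larger than it. By (\ref{test}) and monotone convergence, one of these functions, $m$, satisfies $\int_Jd\lambda/m\ge2M$. By Lemma \ref{lemG} and compactness, there is one $K$ with
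\[
\Gamma(\lambda,m(\lambda),K)<2\eps\qquad\text{for all }\lambda\in J .
\]
Solve $h''=-m(h')$ with $h'(-M)=1+\delta$ and $h(0)=0$. The slope needs a length $\int_Jd\lambda/m$ to reach $1-\delta$, so it stays in $J$ on $[-M,M]$. Thus $|h(y)-y|\le M\delta\le\eps$, and $h$ is $\G$-concave up to $2\eps$. Since $\eps$ is arbitrary, this proves the lemma.
\end{proof}

\begin{lemma}\label{lemcomp}
Suppose that (\ref{osgood}) holds and that every $\G_M$ has property (iii) of Theorem \ref{thmB}. Then comparison holds in the bounded class.
\end{lemma}

\begin{proof}
Let the subsolution $\bar Y$ and the supersolution $Y$ be bounded by $M$, with $\bar Y_T\le Y_T$. Take $h$ and $K$ for $\G_M$ and a given $\eps$. Put
\[
n(t)=\Big\|\sup_{t\le s\le T}(\bar Y_s-Y_s)^+\Big\|_\infty,\qquad a(t)=\eps+\int_t^T\big(\eps+\rho_M(n(s))\big)\,ds,
\]
and let $U=\bar Y-h(Y)-a$ and $V=\bar Z-h'(Y)Z$. Then $U_T\le0$. Since $h'>0$, we have $dU=b\,dt+V\,dW+dA$, where $A$ is nondecreasing and
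\[
b=\eps+\rho_M(n(t))-\tfrac12h''(Y)|Z|^2-g(t,\bar Y,\bar Z)+h'(Y)g(t,Y,Z).
\]
On $\{U>0\}$ we have $\bar Y>Y$, so $g(t,\bar Y,\bar Z)\le g(t,Y,\bar Z)+\rho_M(n(t))$. There (\ref{conc}) gives $b\ge-K|V|^2$.

The function $\phi(u)=e^{2Ku^+}-1-2Ku^+$ has a locally Lipschitz, nonnegative derivative, and $\phi''\ge2K\phi'$. Hence $\phi(U)$ is a bounded local submartingale that vanishes at $T$. So $U\le0$, which gives
\[
n(t)\le(2+T)\eps+\int_t^T\rho_M(n(s))\,ds .
\]
Let $\eps\to0$. Osgood's lemma yields $n\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB2}]
Combine Lemmas \ref{lemh} and \ref{lemcomp}.
\end{proof}

When the test fails, we construct caps whose shape is controlled uniformly in $K$.

\begin{lemma}\label{lemcap}
Let $\G=\{g\}$, let $J=[1-\delta,1+\delta]$ with $0<\delta<1$, and suppose that $\ell:=1+2\int_Jd\lambda/\kappa_\eps$ is finite. Then for every $K\ge1$ there is $h\in C^2(\R)$ such that
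\begin{equation}
h(0)=0,\qquad h'\in J,\qquad h(y)\le y-\tfrac\delta2(|y|-\ell)^+,  \label{shape}
\end{equation}
and such that for each $y$ some pair $(z,\bar z)$ satisfies
\begin{equation}
\tfrac12h''(y)|z|^2+g(\bar z)-h'(y)g(z)>\tfrac\eps2+K|\bar z-h'(y)z|^2 .  \label{cap}
\end{equation}
\end{lemma}

\begin{proof}
Fix $K$ and $\lambda\in J$. We claim that $\Gamma(\lambda,q,K)>\eps/2$ for some $q>0$. If not, (\ref{shift}) gives $\kappa_\eps(\lambda')\le2Cs+4Ks^2$ whenever $s=|\lambda-\lambda'|$ is small. Then $1/\kappa_\eps$ is not integrable on $J$, a contradiction. Therefore
\[
m_K(\lambda):=\sup\{q>0:\Gamma(\lambda,q,K)>\eps/2\}
\]
takes values in $(0,\infty]$ on $J$. It is lower semicontinuous, because $\Gamma$ is a supremum of continuous functions. Also $m_K\ge\kappa_\eps$, because $0<q<\kappa_\eps(\lambda)$ implies $\Gamma(\lambda,q,K)\ge\eps$.

The function $m_K/2$ is an increasing limit on $J$ of positive Lipschitz functions. By dominated convergence, one of them, $m$, satisfies $\int_Jd\lambda/m\le\ell$. Clearly $m<m_K$. Let $\chi$ be a Lipschitz function with values in $[0,1]$ that equals $1$ on $[1-\delta/2,1+\delta/2]$ and vanishes outside $J$. Solve
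\[
h''=-(\chi m)(h'),\qquad h(0)=0,\quad h'(0)=1 .
\]
The solution is concave and $h'$ stays in $J$. Moreover $h'\le1-\delta/2$ for $y\ge\ell$, and $h'\ge1+\delta/2$ for $y\le-\ell$. This gives (\ref{shape}). Finally $0\le-h''(y)<m_K(h'(y))$, so $\Gamma(h'(y),-h''(y),K)>\eps/2$. This is (\ref{cap}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(iv) $\Rightarrow$ (iii) is Lemma \ref{lemh}.

(iii) $\Rightarrow$ (ii). Comparison follows from Lemma \ref{lemcomp}. By (\ref{conc}), $\Gamma$ is finite somewhere. So $g$ has quadratic growth by Lemma \ref{lemG}, and Proposition \ref{exist}(a) gives existence.

(ii) $\Rightarrow$ (i) is clear.

(i) $\Rightarrow$ (iv). Suppose that (\ref{test}) fails for some $\eps$ and $\delta$. Let $\ell$ be as in Lemma \ref{lemcap}, and put
\[
N=\ell+\eps T/\delta,\qquad\Delta_j=2^{-j}\eps T/8\quad(j\ge1).
\]
The caps of Lemma \ref{lemcap}, for $K=1,2,\dots$, are equi-Lipschitz and vanish at $0$. By the Arzel\`a--Ascoli theorem we can select caps $h_j$, with constants $K_j\ge1/\Delta_j$, such that $|h_{j+1}-h_j|\le\Delta_j$ on $[-N,N]$.

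We construct two solutions forward, starting from $Y_0=0$ and $\bar Y_0=\eps T/4$. Consider the processes
\[
S^j_t=h_j(Y_t)+\tfrac\eps2(T-t)-\bar Y_t .
\]
If $S_t^j>0$ and $\bar Y_t\ge Y_t$, then (\ref{shape}) gives
\begin{equation}
0\le\bar Y_t-Y_t<\tfrac\eps2(T-t)-\tfrac\delta2(|Y_t|-\ell)^+,\quad\text{so }t<T\text{ and }|Y_t|<N .  \label{inside}
\end{equation}

The construction proceeds in stages. Stage $j$ begins at a stopping time at which $\bar Y>Y$ and $S^j\ge4\Delta_j$. For $j=1$ this holds at time $0$. For a pair $u=(z,\bar z)$, let $O(u)$ be the set of $y\in[-N,N]$ at which (\ref{cap}) holds for $h_j$ and $K_j$. These sets are relatively open and cover $[-N,N]$. Lemma \ref{switch}, with $z(u)=z$, provides $Y$ and $u_t=(Z_t,\bar Z_t)$. We let $d\bar Y=-g(\bar Z)\,dt+\bar Z\,dW$. The stage ends when $\bar Y=Y$ or $S^j=3\Delta_j$. By (\ref{inside}) this happens before time $T$, and before $Y$ reaches $\pm N$.

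During the stage, $dS^j=b\,dt+V\,dW$ with $V=h_j'(Y)Z-\bar Z$. By (\ref{cap}),
\[
b=\tfrac12h_j''(Y)|Z|^2+g(\bar Z)-h_j'(Y)g(Z)-\tfrac\eps2\ge K_j|V|^2 .
\]
By Lemma \ref{est}(b), the conditional probability that the stage ends without a meeting is at most $e^{-2K_j\Delta_j}\le e^{-2}$. In that event $S^{j+1}\ge3\Delta_j-\Delta_j=4\Delta_{j+1}$, and stage $j+1$ begins.

Thus $Y$ and $\bar Y$ meet a.s. after finitely many stages, and $Z,\bar Z$ are pathwise bounded. After the meeting set $Z=\bar Z=0$. By (\ref{inside}) both solutions are bounded. They have the same terminal value, and $\bar Y_0\ne Y_0$.
\end{proof}

\begin{remark}
The two solutions can be taken square integrable, so adding this requirement to (i) changes nothing. If $g$ has quadratic growth, use Lemma \ref{est}(a). Otherwise $\Gamma\equiv\infty$, and we may choose the pairs in (\ref{cap}) with $|z|^2$ added to the right side. Then $b\ge|Z|^2+|V|^2$. Since $0\le S^j\le\eps T/2$ and the number of stages has finite mean, $E\int_0^T(|Z|^2+|\bar Z|^2)\,dt<\infty$.
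\end{remark}

For subquadratic generators, only the behavior of $g$ along rays matters.

\begin{corollary}\label{rays}
Let $g$ be continuous with $g(z)=o(|z|^2)$ as $|z|\to\infty$. Then $g$ is well posed in $L^\infty$ if and only if (\ref{test}) holds with $\kappa_\eps$ replaced by
\[
\tilde\kappa_\eps(\lambda)=\sup_{z\ne0}\frac{2\,(g(\lambda z)-\lambda g(z)-\eps)^+}{|z|^2}.
\]
\end{corollary}

\begin{proof}
We show that $\tilde\kappa_\eps\le\kappa_\eps\le\tilde\kappa_{\eps/2}$. For the first inequality take $\bar z=\lambda z$. For the second let $q>\tilde\kappa_{\eps/2}(\lambda)$, and let $\Psi_K(z,\bar z)$ be the expression maximized in $\Gamma(\lambda,q,K)$. For $K\ge1$ it tends to $-\infty$ at infinity, and it is at most $\eps/2$ where $\bar z=\lambda z$. So the compact sets $\{\Psi_K\ge\eps\}$ decrease to the empty set as $K\to\infty$. One of them is empty, and for that $K$ we have $\Gamma(\lambda,q,K)<\eps$.
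\end{proof}

\section{Uniqueness and Square Integrability}\label{sec5}

We turn to the $L^2$ setting in which $g$-expectations were first defined. For a family $\G$ as above, let $r_\eps(R)$ be the largest $r\in[0,1]$ such that
\[
|\gamma(z)-\gamma(\bar z)|\le\eps\qquad\text{whenever }\gamma\in\G,\quad|z|,|\bar z|\le R,\quad|z-\bar z|\le r .
\]
It is nonincreasing in $R$. The relevant test is
\begin{equation}
\int_1^\infty r_\eps(R)^2\,\frac{dR}{R}=\infty\qquad\text{for all }\eps>0 .  \label{test2}
\end{equation}
For any $k>1$, the integral diverges if and only if $\sum_jr_\eps(k^j)^2=\infty$.

\begin{theorem}\label{thmC}
Let $g:\R^d\to\R$ be continuous with $|g(z)|\le C(1+|z|)$. The following are equivalent.

(i) For every $\xi$ with finite moments of all orders, equation (\ref{bsde}) has at most one square integrable solution.

(ii) $g$ is well posed in $L^2$.

(iii) The test (\ref{test2}) holds.
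\end{theorem}

We begin with sufficiency, for general generators. The proof combines the truncation of \cite{B} and the Lipschitz approximation of \cite{J2008} with an iteration in time. The iteration is modeled on T\"acklind's uniqueness theorem for the heat equation \cite{T}.

\begin{proposition}\label{propC}
Let $|g(t,y,z)|\le C(1+|y|+|z|)$, and let $g(t,\bar y,z)-g(t,y,z)\le\mu(\bar y-y)$ for $y\le\bar y$, where $\mu\ge0$. If the family of all functions $g(\omega,t,y,\cdot)-g(\omega,t,y,0)$ satisfies (\ref{test2}), then $g$ is well posed in $L^2$.
\end{proposition}

\begin{proof}
Existence is Proposition \ref{exist}(b). Let $(\bar Y,\bar Z)$ and $(Y,Z)$ be a square integrable subsolution and supersolution with $\bar Y_T\le Y_T$. Fix $\eps>0$, and let $a$ solve $-a'=\mu a+\eps$ with $a(T)=0$. Put
\[
U=\bar Y-Y-a,\qquad V=\bar Z-Z,\qquad G=1+|Y|+|U|+|Z|+|\bar Z| .
\]
Let $R\ge1$ and $r=r_\eps(R)$, which is positive by (\ref{test2}). Dividing the segment from $Z$ to $\bar Z$ into pieces of length at most $r$, we get
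\[
g(t,Y,\bar Z)-g(t,Y,Z)\le\eps+\frac\eps r|V|+2CG\,1_{\{G>R\}} .
\]
So $dU=b\,dt+V\,dW+dA$, where $A$ is nondecreasing and
\[
b\ge-\mu U-\frac\eps r|V|-2CG\,1_{\{G>R\}}\qquad\text{on }\{U>0\}.
\]
Apply the It\^o--Tanaka formula to the convex function $(u^+)^{3/2}$. On $\{U>0\}$ we have
\[
\frac{3\eps}{2r}U^{1/2}|V|\le\frac38U^{-1/2}|V|^2+\frac{3\eps^2}{2r^2}U^{3/2},\qquad U^{1/2}G\,1_{\{G>R\}}\le R^{-1/2}G^2 .
\]
The stochastic integral is a martingale by the Burkholder--Davis--Gundy inequality. Hence $n(t)=E[(U_t^+)^{3/2}]$ satisfies
\[
n(t)\le n(s)+C_1R^{-1/2}+\frac{c}{r_\eps(R)^2}\int_t^sn(v)\,dv,\qquad t\le s,
\]
where $c=\frac32(\mu+\eps^2)$ and $C_1=3C\,E\int_0^TG^2dt$ do not depend on $R$.

Take $R=16^j$ and $\tau_j=r_\eps(16^j)^2c^{-1}\log2$. By Gronwall's lemma,
\[
n(s)\le C_14^{-j}\quad\Longrightarrow\quad n(t)\le C_14^{-(j-1)}\quad\text{for }0\le s-t\le\tau_j .
\]
Given $k$, condition (\ref{test2}) provides $j$ with $\tau_{k+1}+\dots+\tau_j\ge T$. Start from $n(T)=0$ and use the implication with the indices $j,j-1,\dots,k+1$. We get $n\le C_14^{-k}$ on $[0,T]$. As $k$ is arbitrary, $\bar Y\le Y+a$. Now let $\eps\to0$.
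\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
(iii) $\Rightarrow$ (ii) is Proposition \ref{propC}, and (ii) $\Rightarrow$ (i) is clear.

(i) $\Rightarrow$ (iii). Suppose that $\sum_jr_j^2<\infty$, where $r_j=r_\eps(2^j)$ for some $\eps>0$. For large $j$ we have $0<r_j<1$. So there are vectors $z_j,\bar z_j$ of norm at most $2^j$ with
\[
|\bar z_j-z_j|\le2r_j,\qquad g(\bar z_j)-g(z_j)>\eps .
\]
Let $K_j=\eps/(8r_j^2)$. Since $\sum1/K_j<\infty$, we can choose positive numbers $\beta_j\to\infty$ such that the sequence $\Delta_j=\beta_j/K_j$ is still summable. Choose $j_0$ so large that $\sum_{j\ge j_0}\Delta_j<\eps T/4$ and $r_{j_0}<1$.

Start two forward solutions from $Y_0=0$ and $\bar Y_0=\eps T/4$, and put
\[
S_t=\tfrac\eps2(T-t)-(\bar Y_t-Y_t).
\]
In stage $j=j_0,j_0+1,\dots$ use $(Z,\bar Z)=(z_j,\bar z_j)$. The stage ends when $\bar Y=Y$, or when $S$ is $\Delta_j$ below its value at the start of the stage. By the choice of $j_0$, $S$ stays positive. So every stage ends before time $T$.

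In stage $j$ the drift of $S$ is
\[
g(\bar z_j)-g(z_j)-\eps/2\ \ge\ \eps/2\ \ge\ K_j|\bar z_j-z_j|^2 .
\]
By Lemma \ref{est}(b), the stage ends without a meeting with conditional probability at most $e^{-2\beta_j}$. So the two processes meet a.s., and the index $j^*$ of the last stage satisfies
\[
P(j^*>j)\le\exp\big(-2(\beta_{j_0}+\dots+\beta_j)\big).
\]
Since $\beta_j\to\infty$, the random variable $2^{j^*}$ has moments of all orders.

After the meeting set $Z=\bar Z=0$. Then $|Z|,|\bar Z|\le2^{j^*}$. By linear growth, $\sup_t|Y_t|$ and $\sup_t|\bar Y_t|$ have moments of all orders. The two solutions have the same terminal value, and $\bar Y_0\ne Y_0$.
\end{proof}

\section{More about the Three Criteria}\label{sec6}

\subsection{Earlier conditions as special cases}

Assume (\ref{smooth}) and Kobylanski's condition $\partial_yg\le C_\eps+\eps|z|^2$ for all $\eps$. Then $F(t,y,a,p)\le C_M|p|$ for $a\ge0$ and $|y|\le M$. A solution of (\ref{jacobi}) that leaves a zero with positive slope therefore keeps a positive slope, and there are no conjugate points.

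Next let $g=g(z)$. Suppose that for every $\eps>0$
\[
|g(z)-g(\bar z)|\le\eps+C_\eps(1+|z|+|\bar z|)\,|z-\bar z| .
\]
This includes the conditions in $z$ of both \cite{K} and \cite{J2008}. Young's inequality gives $\kappa_{2\eps}(\lambda)\le C'_\eps|\lambda-1|$ near $\lambda=1$, so (\ref{test}) holds.

If $g$ is convex with $|g(z)|\le C(1+|z|^2)$, then for $0<\lambda<1$, as in \cite{BH},
\[
g(\bar z)-\lambda g(z)\le(1-\lambda)\,g\Big(\frac{\bar z-\lambda z}{1-\lambda}\Big)\le C(1-\lambda)+\frac{C}{1-\lambda}|\bar z-\lambda z|^2 .
\]
So $\kappa_\eps$ vanishes on an interval to the left of $1$, and (\ref{test}) holds again. If $g$ is not of quadratic growth, then $\kappa_\eps\equiv\infty$ and uniqueness fails for some bounded $\xi$. For convex $g$ this is due to \cite{DHB}; here no convexity is needed.

Finally, uniform continuity means that each $r_\eps$ is bounded away from zero. Bahlali's condition gives $r_\eps(R)^2\ge c_\eps/\log R$ for large $R$. Both imply (\ref{test2}).

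\subsection{Some new generators}

\begin{example}
Every continuous $g(z)$ that is positively homogeneous of degree $2$ is well posed in $L^\infty$, however irregular it is on the unit sphere. Indeed, by homogeneity and compactness, for each $\eta>0$ there is $K$ with
\[
|g(\bar z)-g(x)|\le\eta|x|^2+K|\bar z-x|^2 .
\]
Take $x=\lambda z$ and use $g(\lambda z)-\lambda g(z)=\lambda(\lambda-1)g(z)$. This gives $\kappa_\eps(\lambda)\le C|\lambda-1|$ for $0<\lambda<2$.
\end{example}

\begin{example}
Let $g(z)=\sin\theta(|z|)$, where $\theta(r)=r^\alpha\log^\beta(e+r)$, $\alpha\ge1$ and $\beta\ge0$. Then:
\begin{itemize}
\item $g$ is well posed in $L^\infty$ if and only if $\alpha<2$, or $\alpha=2$ and $\beta\le1$;
\item $g$ is well posed in $L^2$ if and only if $\alpha=1$ and $\beta\le1/2$.
\end{itemize}

For the second statement, note that $r_\eps(R)$ is comparable to $R^{1-\alpha}\log^{-\beta}R$ for $\eps<2$ and large $R$, and apply Theorem \ref{thmC}.

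For the first, let $s=|\lambda-1|$ be small. There are $c_1,c_2>0$ with
\[
c_1s\,\theta(r)\le|\theta(\lambda r)-\theta(r)|\le c_2s\,\theta(r).
\]
If $s<\eps/2$ and $g(\lambda z)-\lambda g(z)>\eps$, then $\theta(|z|)\ge\eps/(2c_2s)$. Hence
\[
\tilde\kappa_\eps(\lambda)\le C_\eps\,\big[\theta^{-1}(1/s)\big]^{-2}.
\]
Conversely, choose $z$ with $g(z)=-1$ and $1/2\le c_2s\,\theta(|z|)\le1$. Then $g(\lambda z)-\lambda g(z)\ge\lambda-\cos(c_1/(2c_2))$, which stays above a positive constant for small $s$. So for small $\eps$ we also have $\tilde\kappa_\eps(\lambda)\ge c\,[\theta^{-1}(1/s)]^{-2}$. By Corollary \ref{rays}, $g$ is well posed in $L^\infty$ if and only if
\[
\int_0^{1/2}s^{-2/\alpha}\log^{-2\beta/\alpha}(1/s)\,ds=\infty ,
\]
which is the stated condition.

In particular, the bounded analytic generator $\sin|z|^2$ defines a $g$-expectation on $L^\infty$ but is not well posed in $L^2$. For $\sin|z|^4$, even bounded solutions fail to be unique.
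\end{example}

\end{document}
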